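# Smooth stable manifolds for fully nonlinear parabolic equations with trace-class fractional noise of any Hurst index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Neamţu and Zeng constructed smooth local stable manifolds for semilinear parabolic equations driven by trace-class fractional Brownian motion (fBm) with Hurst index $H>1/2$. We prove a stable manifold theorem for every $H\in(0,1)$ and for fully nonlinear parabolic drifts. It holds at random stationary solutions and requires no derivative of the coefficients to vanish. The manifolds are $C^k$, with $k\le\infty$, and are exactly forward invariant in continuous time.

## 1. Introduction

We study
$$du=F(u)\,dt+G(u)\,d\mathbf X, \tag{1}$$
where $F$ is parabolic and $\mathbf X$ is an infinite-dimensional rough path.

**Previous results.** For nonlinear multiplicative noise, the strongest stable manifold theorems we know are the following. All three concern semilinear equations.

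- Lin, Neamţu and Zeng [1] answer a question from [2] by constructing $C^k$ stable manifolds at $0$ for trace-class fBm with $H>1/2$. They assume that both nonlinearities vanish at $0$ together with their first $k$ derivatives, and that $G$ is smoothing. A gap condition ties the decay rate to $k$. They leave the range $H\in(1/3,1/2]$ open.
- Ghani Varzaneh and Riedel [3] treat finite-dimensional Gaussian noise, including fBm with $H\in(1/3,1/2]$. They allow random stationary solutions and impose no vanishing conditions.
- Ghani Varzaneh [4] treats $(\partial_t-\Delta)u=\mu u+\sigma(u)\xi$ on the torus, with $\xi\in\mathcal C^{-1-\kappa}$ and $\kappa<1/3$. For spatially smooth noise this threshold corresponds to $H>1/3$. An extension to larger $\kappa$ is indicated there but not carried out.

Well-posedness is known for semilinear equations with infinite-dimensional rough noise [5], for quasilinear rough equations [6], and for semilinear equations with finite-dimensional fBm and $H>1/4$ [7].

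**What is new.** Theorem 1 covers, simultaneously:

1. trace-class noise with every $H\in(0,1)$, including the range left open in [1] and the range $H\le1/3$;
2. quasilinear and fully nonlinear drifts;
3. $C^k$ and $C^\infty$ manifolds at random stationary solutions, under local hypotheses and without vanishing or $k$-dependent gap conditions.

A second set of hypotheses, for $H>1/2$, contains the stable manifold theorem of [1] under weaker assumptions.

**Scope.** Our $G$ does not lose spatial regularity, so Theorem 1 does not contain [3] or [4]. For $H>1/4$ we can use the canonical lift of fBm. For $H\le1/4$ the meaning of (1) generally depends on a choice of lift. The theorem holds for every stationary lift with all moments, and we construct one. For pointwise noise coefficients, as in the example in Section 2, the choice is irrelevant.

**Method.** On short intervals we remove the noise by a flow transformation, as in the Doss–Sussmann method and [8]. The flow is built following Davie [9] and Bailleul [10]. We solve the transformed equation by Lunardi's weighted Hölder maximal regularity [11]; the same spaces were used for $H>1/2$ in [12]. All short-time constants are polynomial in the noise, which makes the time-one map log-integrable. We then use the multiplicative ergodic theorem, as in [13, 3], and Irwin's sequence-space argument [14].

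## 2. Setting and main theorem

### The noise

Fix $\gamma\in(0,1)$ and $N=\lfloor1/\gamma\rfloor$. A *rough path* is a family of real numbers $\mathbf X^w_{s,t}$, indexed by $s\le t$ and by words $w$ over $\mathbb N$ with $|w|\le N$. It satisfies $\mathbf X^\emptyset=1$ and the Chen and shuffle relations
$$\mathbf X^w_{s,t}=\sum_{ab=w}\mathbf X^a_{s,u}\mathbf X^b_{u,t},\qquad \mathbf X^a_{s,t}\mathbf X^b_{s,t}=\sum_{w\in\mathrm{Sh}(a,b)}\mathbf X^w_{s,t}\quad(|a|+|b|\le N).$$
On compact intervals $I$ we require
$$\|\mathbf X\|_I:=\max_{1\le l\le N}\ \sup_{s<t\in I}(t-s)^{-\gamma}\Big(\sum_{|w|=l}|\mathbf X^w_{s,t}|^2\Big)^{1/(2l)}<\infty .$$
The first level consists of the increments of an $\ell^2$-valued path $X$.

Let $(\theta_t)_{t\in\mathbb R}$ be a Borel measure-preserving flow on a standard probability space $\Omega$, with $\theta_1$ ergodic. A Borel random rough path is a *stationary noise* if $\mathbf X_{s+r,t+r}(\omega)=\mathbf X_{s,t}(\theta_r\omega)$ identically and $\|\mathbf X\|_{[0,2]}$ has all moments. Section 8 shows that every trace-class fBm lifts to a stationary noise.

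### The coefficients

The phase space is a separable Banach space $(E,|\cdot|)$, and $O\subset E$ is open. We write $\ell^2(E)$ for the space of square-summable sequences in $E$. If $E$ is a Hilbert space, this is the space of Hilbert–Schmidt operators $\ell^2\to E$. We assume one of the following.

**(I) Any $\gamma$, fully nonlinear drift, $2\le k\le\infty$.** The space $E$ embeds densely and compactly in a Banach space $E_0$, with $|x|_0\le|x|$. Moreover:

- $F\in C^{k+2}(O;E_0)$, and each $DF(y)$, with domain $E$, generates an analytic $C_0$-semigroup on $E_0$.
- $G=(G_j)\in C^{k+N+3}(O;\ell^2(E))$, and $G$ extends to a map in $C^{k+N+3}(O_0;\ell^2(E_0))$ for some open $O_0\subset E_0$ containing $O$.

**(II) $\gamma>1/2$, semilinear drift, $1\le k\le\infty$.** Here $F=A+F_0$, where $A$ generates an analytic $C_0$-semigroup $S$ on $E$. We assume $F_0\in C^k(O;E)$ and $G\in C^{k+1}(O;L(\ell^2,E))$. In addition, one of the following holds:

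- **(IIa)** $k\ge2$ and $A$ has compact resolvent.
- **(IIb)** $0\in O$, and $F_0,DF_0,G,DG$ vanish at $0$.

### Solutions

For $T\le1$, let $\mathcal C^\alpha=\mathcal C^\alpha_T(E)$ be the Banach space of continuous paths with finite norm
$$\|z\|_\alpha=\sup_{t\le T}|z_t|+[z]_\alpha,\qquad [z]_\alpha=\sup_{0\le s<t\le T}\Big(\frac t{t-s}\Big)^\alpha|z_t-z_s| .$$
Call $\alpha$ *admissible* if $0<\alpha\le\gamma$ in case (I), or if $1-\gamma<\alpha\le\gamma$ in case (II).

In case (I), put $V_jf=Df\,G_j$, $V_{j_1\dots j_l}=V_{j_1}\cdots V_{j_l}$ and $G_w=V_w\,\mathrm{id}$. Define the Euler map
$$\mu_{s,t}=\sum_{|w|\le N}G_w\mathbf X^w_{s,t}.$$

A *solution* of (1) is a continuous $O$-valued path $u$ with the following property at every time $s$ other than the final one. For some $T>0$ and some admissible $\alpha$, we have $u_{s+\cdot}\in\mathcal C^\alpha_T$, and:

- in case (I), Davie's expansion holds in $E_0$:
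$$u_{s+\tau}=\mu_{s,s+\tau}(u_s)+\tau F(u_s)+o(\tau)\qquad(\tau\downarrow0); \tag{2}$$
- in case (II), the mild formula holds on $[s,s+T]$, with the Young integral of Lemma 5.

Section 5 proves local existence and uniqueness.

### Stationary solutions

For finite $k$ and $K\ge2$, call $y\in O$ *$(k,K)$-good* if the following holds.

- In case (I), $F$, $G$ and the extension of $G$ are defined on the balls of radius $1/K$ about $y$ in their respective spaces. There their norms in $C^{k+2}$, $C^{k+N+3}$ and $C^{k+N+3}$ are at most $K$. Also, $A=DF(y)$ satisfies
$$|x|\le K(|x|_0+|Ax|_0),\qquad \|e^{tA}\|_{L(E_0)}+\|tAe^{tA}\|_{L(E_0)}\le K\quad(0<t\le1/K). \tag{3}$$
- In case (II), $B(y,1/K)\subset O$, and on this ball $\|F_0\|_{C^k}\le K$ and $\|G\|_{C^{k+1}}\le K$.

Every $y\in O$ is good for some $K$.

A *stationary solution* is a Borel map $Y:\Omega\to O$ such that $t\mapsto Y(\theta_t\omega)$ solves (1) for every $\omega$. It is *tame* if there are an admissible $\alpha$ and a Borel function $K\geq2$ such that:

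- on $[0,1]$, the path $Y(\theta_t\omega)$ consists of $(k,K(\omega))$-good points and is $\alpha$-Hölder in $E$ with constant $K(\omega)$;
- $\sup_{0\le s\le1}K(\theta_s\omega)$ has all moments.

For $k=\infty$ we require this at each finite order. **An equilibrium, $F(y)=0$ and $G(y)=0$, is automatically tame.** In case (IIb) we take $Y=0$.

Let $u$ be the solution with $u_0=Y(\omega)+x$, and put
$$\varphi(t,\omega,x)=u_t-Y(\theta_t\omega),\qquad L(t,\omega)=D_x\varphi(t,\omega,0).$$
In cases (I) and (IIa) we will show that the multiplicative ergodic theorem applies to $L$. Let $\Sigma$ be the resulting discrete set of finite Lyapunov exponents. In case (IIb), $L=S$, and we put $\Sigma=\operatorname{Re}\sigma(A)$.

A positive function $R$, measurable for the completed $\sigma$-algebra, is *tempered* on an invariant set if, for each $\omega$ in that set, $\log R(\theta_t\omega)$ is locally bounded in $t$ and is $o(|t|)$.

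**Theorem 1.** Assume (I) or (II). Let $\mathbf X$ be a stationary noise and $Y$ a tame stationary solution. Let $\lambda<0$ with $\lambda\notin\Sigma$.

Then there are a flow-invariant set $\Omega_*$ of full measure, tempered functions $\rho$ and $M$, and projections $\Pi(\omega)$ onto
$$E^s(\omega)=\{x:|L(t,\omega)x|=O(e^{\lambda t})\}$$
with the following properties. For $\omega\in\Omega_*$, define
$$W(\omega)=\Big\{x:\ \varphi(t,\omega,x)\text{ exists for all }t\ge0,\ \ \sup_{t\ge0}e^{-\lambda t}|\varphi(t,\omega,x)|<\rho(\omega)\Big\}.$$

**(a)** We have $W(\omega)=\{\xi+h_\omega(\xi):\xi\in U(\omega)\}$, where $U(\omega)$ is open in $E^s(\omega)$ and contains the ball of radius $\rho(\omega)/M(\omega)$ about $0$. The map $h_\omega:U(\omega)\to\ker\Pi(\omega)$ is $C^k$, Lipschitz and measurable in $\omega$. It satisfies $h_\omega(0)=0$ and $Dh_\omega(0)=0$. In cases (I) and (IIa), $W(\omega)$ has finite codimension.

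**(b)** For all real $t\ge0$ and $x,x'\in W(\omega)$,
$$\varphi(t,\omega,x)\in W(\theta_t\omega),\qquad |\varphi(t,\omega,x)-\varphi(t,\omega,x')|\le M(\omega)e^{\lambda t}|x-x'| .$$

**(c)** A global solution satisfies $|\varphi(t,\omega,x)|=O(e^{\lambda t})$ if and only if $\varphi(t,\omega,x)\in W(\theta_t\omega)$ for all large $t$.

**(d)** If $\Sigma\cap[\lambda,0]=\emptyset$ and $|\varphi(t,\omega,x)|<\rho(\theta_t\omega)$ for all $t\ge0$, then $|\varphi(t,\omega,x)|=O(e^{\lambda t})$.

**Comparison with [1].** The hypotheses of [1] imply (IIb), with $\gamma=\beta'$ in their notation. Along their solutions $G(u)$ is $\beta$-Hölder, so their integral is Young's. By Lemmas 4 and 5 their solutions are ours. Taking $\lambda$ between the largest negative eigenvalue and $0$ recovers their theorem with the same differentiability assumptions. The smoothing condition on $G$ and the vanishing of derivatives of orders $2,\dots,k$ are not needed.

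**Example.** On $\mathbb T^d$ consider
$$du=f(x,u,\nabla u,\nabla^2u)\,dt+g(u)\sum_j\phi_j(x)\,d\mathbf X^j .$$
Let $f$ and $g$ be smooth, with $f(x,0,0,0)=0$ and $g(0)=0$. Suppose $\partial f/\partial(\nabla^2u)$ is positive definite at $(x,0,0,0)$. Fix an integer $s>d/2$ and suppose $\sum_j\|\phi_j\|^2_{H^{s+2}}<\infty$.

Then (I) holds with $k=\infty$, $E=H^{s+2}$, $E_0=H^s$ and $O$ a small ball about $0$. Indeed, both spaces are algebras on which smooth functions act smoothly. The operator $DF(0)$ is elliptic, and analytic generators form an open subset of $L(E,E_0)$.

The fields $G_j=\phi_jg(\cdot)$ commute. So $G_w$ is symmetric in the letters of $w$, and by the shuffle relations $\mu_{s,t}$ depends only on $X_t-X_s$. We obtain $C^\infty$ stable manifolds for every $H\in(0,1)$, for an equation that does not depend on the lift.

## 3. Preliminary estimates

In Sections 3–5, $k$ is finite; if $k=\infty$, apply the results at each finite order. Constants $c$ depend only on $k,\gamma,\alpha$ and, in case (II), on $A$. **The letter $P$ denotes $K^p$, where $p$ depends only on the same data** and may increase from line to line.

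**Lemma 2.** Let $Z$ be a Banach space and $\mathcal T\in L(E,Z)$. Let $\mathcal N\in C^k(B_Z(0,\varrho);Z)$ satisfy $\|D\mathcal N\|\le1/2$ and $\|\mathcal N(0)\|\le\varrho/4$. For $\|\mathcal T\||x|<\varrho/4$, the equation $z=\mathcal Tx+\mathcal N(z)$ has a unique solution in the ball. It is $C^k$ in $x$, and
$$Dz=(I-D\mathcal N(z))^{-1}\mathcal T .$$
Its derivatives of orders $1,\dots,k$ are bounded by polynomials in $\|\mathcal T\|$ and $\sup\|D^j\mathcal N\|$, $1\le j\le k$.

*Proof.* Apply the contraction principle on the closed ball of radius $2\|\mathcal Tx+\mathcal N(0)\|<\varrho$. Then apply the implicit function theorem and differentiate the formula for $Dz$. ∎

**Lemma 3.** Let $B\subset E$ be an open ball. Let $t\mapsto f_t$ be $\alpha$-Hölder from $[0,T]$ to $C_b^{k+1}(B;E')$, with norm at most $P$. Then $z\mapsto f_\cdot(z_\cdot)$ is $C^k$ from the $B$-valued paths in $\mathcal C^\alpha(E)$ to $\mathcal C^\alpha(E')$. Its $j$-th derivative is multiplication by $D^jf_\cdot(z_\cdot)$ and has norm at most $cP(1+[z]_\alpha)$.

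*Proof.* Bounded multilinear maps act boundedly on $\mathcal C^\alpha$. For $g=D^jf$ with $j\le k$,
$$g_t(z_t)-g_s(z_s)=(g_t-g_s)(z_t)+\int_0^1Dg_s\big(z_s+r(z_t-z_s)\big)\,dr\,(z_t-z_s).$$
This gives the bound.

It also shows that $z\mapsto g_\cdot(z_\cdot)$ is continuous in $\mathcal C^\alpha$. The first term is Lipschitz in $z_t$ with constant $P(t-s)^\alpha$. In the second, the arguments of the continuous map $(s,v)\mapsto Dg_s(v)$ range over a compact set. Hence a uniformly small change of $z$ changes the integrand by a uniformly small amount.

For $j<k$, differentiability now follows from $g(z+\zeta)-g(z)=\int_0^1Dg(z+r\zeta)\zeta\,dr$. ∎

The next lemma is Lunardi's estimate [11, §4.3]. We include the proof to track the constants. Write $(S*g)_t=\int_0^tS(t-r)g_r\,dr$.

**Lemma 4.** Let $A$ satisfy (3) and $\|A\|_{L(E,E_0)}\le K$. Let $S(t)=e^{tA}$ and $T\le1/K$. For $x\in E$ and $g\in\mathcal C^\alpha(E_0)$, the path $z=S(\cdot)x+S*g$ satisfies
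$$\|z\|_{\mathcal C^\alpha(E)}\le P\big(|x|+\|g\|_{\mathcal C^\alpha(E_0)}\big).$$
It is the unique solution in $C(E)\cap C^1(E_0)$ of $\dot z=Az+g$, $z_0=x$.

In case (II), $\|S(\cdot)x\|_\alpha\le c|x|$ and $\|S*g\|_\alpha\le cT\sup|g|$.

*Proof.* From (3),
$$\|S(t)-S(s)\|\le\min\big(2K,\,K\log(t/s)\big)\le cK\big((t-s)/t\big)^\alpha. \tag{4}$$
This bounds $S(\cdot)x$. Integrating (4) gives $\|S*g\|_{\mathcal C^\alpha(E_0)}\le cKT\sup|g|_0$. The same two arguments prove the assertions for case (II).

It remains to estimate
$$A(S*g)_t=(S(t)-I)g_t+Z_t,\qquad Z_t=\int_0^tAS(t-r)(g_r-g_t)\,dr.$$
The first term is controlled by (4). We have $|Z_t|_0\le K[g]_\alpha/\alpha$, which handles increments with $s<t/2$. For $s\ge t/2$, write
$$\begin{aligned}Z_t-Z_s={}&\int_0^s\big(AS(t-r)-AS(s-r)\big)(g_r-g_s)\,dr\\&+\big(S(t)-S(t-s)\big)(g_s-g_t)+\int_s^tAS(t-r)(g_r-g_t)\,dr .\end{aligned}$$
Since $\|A^2S(q)\|\le4K^2/q^2$, the first kernel has norm at most $4K^2(t-s)/((t-r)(s-r))$. Each of the three terms is therefore at most $cK^2[g]_\alpha((t-s)/t)^\alpha$.

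The substitution $r=tq$ and dominated convergence give $Z_t\to0$ as $t\to0$. So $z\in C(E)$. The identity $z_t=x+A\int_0^tz+\int_0^tg$ then gives $z\in C^1(E_0)$. Uniqueness follows by variation of constants. ∎

**Lemma 5.** In case (II), let $\alpha$ be admissible and $g\in\mathcal C^\alpha(L(\ell^2,E))$. The improper Young integral $Z_t=\int_0^tS(t-r)g_r\,dX_r$ exists, and
$$\Big|\int_s^tS(t-r)g_r\,dX_r\Big|+|Z_t-Z_s|\le c\|\mathbf X\|_{[0,T]}\|g\|_\alpha(t-s)^\gamma .$$

*Proof.* Normalise both norms to $1$ and put $\tau=t-s$. Split $(s,t)$ into the intervals $[s+2^{-i-1}\tau,s+2^{-i}\tau]$, $i\ge1$, and their mirror images.

On such an interval $I$, both $r$ and $t-r$ are at least $|I|$. So the integrand is bounded by $c$ and has $\alpha$-Hölder seminorm at most $c|I|^{-\alpha}$. Since $\alpha+\gamma>1$, Young's inequality bounds the integral over $I$ by $c|I|^\gamma$. These bounds sum to $c\tau^\gamma$.

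Split $(0,s)$ in the same way. On each piece $I$, the kernel $\kappa(r)=S(t-r)-S(s-r)$ satisfies $\|\kappa\|+|I|\|\kappa'\|\le c\min(1,\tau/|I|)$. Hence
$$\Big|\int_0^s\kappa(r)g_r\,dX_r\Big|\le c\sum_I|I|^\gamma\min(1,\tau/|I|)\le c\tau^\gamma.\qquad∎$$

## 4. The flow of the noise

**Lemma 6.** In case (I), let $y$ be $(k,K)$-good, $\|\mathbf X\|_{[0,T]}\le K$ and $T\le1/P$. In each of $E$ and $E_0$ there are maps $\Phi_{s,t}$ on $B(y,1/(2K))$, for $0\le s\le t\le T$, such that
$$\|\Phi_{s,t}-\mathrm{id}\|_{C^{k+2}}\le P(t-s)^\gamma,\qquad \|\Phi_{s,t}-\mu_{s,t}\|_{C^{k+2}}\le P(t-s)^{(N+1)\gamma}.$$
They satisfy $\Phi_{u,t}\circ\Phi_{s,u}=\Phi_{s,t}$ on $B(y,1/(4K))$. The maps on $E$ are restrictions of those on $E_0$.

*Proof.* Work in either space. Put $B=B(y,1/K)$, $m=k+3$ and $\eta=\eta_{s,t}=K^2(t-s)^\gamma\le1$. Write $|f|_{m,x}=\max_{j\le m}\|D^jf(x)\|$.

*Step 1: bounds on the Euler map.* For a bounded operator $\mathcal A$ we have $\sum_j|\mathcal Ax_j|^2\le\|\mathcal A\|^2\sum_j|x_j|^2$. Since $G_{jw}=DG_w\,G_j$, induction shows that $(G_w)_{|w|=l}$, as a map into square-summable families, has $C^{m+N+1-l}(B)$ norm at most $cK^l$. By Cauchy–Schwarz, $\mu^l_{s,t}=\sum_{|w|=l}G_w\mathbf X^w_{s,t}$ converges absolutely, and
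$$\|\mu^l_{s,t}\|_{C^{m+N+1-l}(B)}\le c\eta^l\qquad(1\le l\le N). \tag{5}$$

*Step 2: approximate composition.* For nonempty $w$, the Leibniz rule gives
$$V_wf=\sum_{q\ge1}\frac1{q!}\sum_{w_1,\dots,w_q\ne\emptyset}\mathrm{sh}(w;w_1,\dots,w_q)\,D^qf[G_{w_1},\dots,G_{w_q}],$$
where $\mathrm{sh}$ counts the occurrences of $w$ among the shuffles of $w_1,\dots,w_q$.

Let $0\le p<N$, and Taylor expand $f\circ\mu_{s,t}$ to order $p$ at a point $x$ with $B(x,c\eta)\subset B$. By the last identity and the shuffle relations, the terms of total word length $d\le p$ sum to $\sum_{|w|=d}V_wf\,\mathbf X^w_{s,t}$. Bound the other terms and the integral remainder using (5). This gives
$$\Big|f\circ\mu_{s,t}-\sum_{|w|\le p}V_wf\,\mathbf X^w_{s,t}\Big|_{m,x}\le c\|f\|_{C^{m+p+1}(B)}\,\eta^{p+1}.$$
Apply this on $[s,u]$ with $f=\mu^l_{u,t}$ and $p=N-l$, and sum over $1\le l\le N$. Since $V_aG_b=G_{ab}$, Chen's relation yields
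$$|\mu_{u,t}\circ\mu_{s,u}-\mu_{s,t}|_{m,x}\le c\eta_{s,t}^{N+1}. \tag{6}$$

*Step 3: products.* For a partition $\pi$ of $[s,t]$, let $\mu_\pi$ be the composition of the Euler maps along $\pi$. We claim that there are constants $c_1,c_2,\eta_0$, depending only on $m$ and $\gamma$, with the following property. If $\eta\le\eta_0$ and $B(x,c_1\eta)\subset B$, then $\mu_\pi$ is defined near $x$ and
$$|\mu_\pi-\mu_{s,t}|_{m,x}\le c_2\eta^{N+1}. \tag{7}$$
We require $c_2\eta_0^N\le1$. Then (7) implies $|\mu_\pi-\mathrm{id}|_{m,x}\le c\eta$, with $c$ independent of $c_1$ and $c_2$.

We induct on the number of intervals; one interval is trivial. Let $[u,u']$ be an interval of $\pi$ containing the midpoint of $[s,t]$. Then
$$\mu_\pi=\mu_{\pi''}\circ\mu_{u,u'}\circ\mu_{\pi'},$$
where $\pi'$ and $\pi''$ have fewer intervals than $\pi$ and each spans a length at most $(t-s)/2$. The first two maps applied move $x$ by at most $2c\eta$. If $c_1(1-2^{-\gamma})\ge2c$, the induction hypothesis therefore applies to $\pi''$ at the resulting point.

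Replace $\mu_{\pi''}$ by $\mu_{u',t}$, and then $\mu_{\pi'}$ by $\mu_{s,u}$. By the chain rule, each replacement costs at most
$$(1+c\eta)\,c_2\,2^{-(N+1)\gamma}\eta^{N+1}.$$
The second replacement uses the $C^{m+1}$ bound in (5). Two applications of (6) then give the total error
$$\big(2^{1-(N+1)\gamma}(1+c\eta_0)c_2+c\big)\eta^{N+1}.$$
Since $(N+1)\gamma>1$, the induction closes if we take $c_2$ large and then $\eta_0$ small.

*Step 4: the limit.* For $T\le1/P$, estimate (7) holds on $B(y,7/(8K))$. There all products are $2$-Lipschitz and move points by at most $1/(16K)$.

Let $\tilde\pi$ refine $\pi$. Refining one interval at a time gives, on $B(y,3/(4K))$,
$$|\mu_{\tilde\pi}-\mu_\pi|\le2c_2\sum_{[u,v]\in\pi}\eta_{u,v}^{N+1}.$$
This tends to $0$ with the mesh, so the products converge uniformly to a map $\Phi_{s,t}$. They are bounded in $C^m$, so by interpolation they converge in $C^{m-1}$ on $B(y,1/(2K))$. The estimates and the composition law pass to the limit. The products are the same in both spaces, so the two limits agree. ∎

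## 5. The solution map

**Proposition 7.** Solutions of (1) are unique. Moreover, let $\alpha$ be admissible, let $y$ be $(k,K)$-good, and suppose $\|\mathbf X\|_{[0,T]}\le K$ and $T\le1/P$. There is $T_0(y,K)>0$ such that the conclusions below hold under either of these conditions:

1. $T\le T_0(y,K)$;
2. a solution from $y$ exists on $[0,T]$ and is $\alpha$-Hölder with constant $K$.

For $|x-y|<1/P$, a solution from $x$ exists on $[0,T]$. The maps $x\mapsto u_t$ are $C^k$, with derivatives of orders $1,\dots,k$ bounded by $P$. In cases (I) and (IIa), $D_xu_t$ is compact for $t>0$.

*Proof.* *Step 1: transformation in case (I).* Put $\Phi_t=\Phi_{0,t}$. Since $\Phi_t-\Phi_s=(\Phi_{s,t}-\mathrm{id})\circ\Phi_s$, the map $t\mapsto\Phi_t$ is $\gamma$-Hölder into $C^{k+2}(B(y,1/(4K)))$ with constant $P$, in both spaces.

For $T\le1/P$ we have $\|D\Phi_t-I\|\le1/2$. So $\Phi_t$ is a diffeomorphism of this ball onto a set containing $B(y,1/(16K))$, with $2$-Lipschitz inverse. For $v$ in the ball of $E$, define
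$$f_t(v)=D\Phi_t(v)^{-1}F(\Phi_t(v))\in E_0,$$
where the inverse is taken in $L(E_0)$. Then $f_0=F$, and $t\mapsto f_t$ is $\gamma$-Hölder into $C_b^{k+1}$ with norm at most $P$.

Let $u_t=\Phi_t(v_t)$, with $v$ continuous in $E$. Each of $\|u-y\|_\alpha$ and $\|v-y\|_\alpha$ is at most twice the other plus $PT^\gamma$. By Lemma 6,
$$\begin{aligned}u_{t+\tau}-\mu_{t,t+\tau}(u_t)&=\Phi_{t+\tau}(v_{t+\tau})-\Phi_{t+\tau}(v_t)+o(\tau)\\&=\big(D\Phi_t(v_t)+o(1)\big)(v_{t+\tau}-v_t)+o(\tau),\end{aligned}$$
where $o(1)$ is in $L(E_0)$. Thus (2) holds at $t$ exactly when $v$ has right derivative $f_t(v_t)$ in $E_0$. A continuous path with a continuous right derivative is $C^1$.

Put $A=DF(y)$, $S(t)=e^{tA}$ and $z=v-y$. By Lemma 4, for $z\in\mathcal C^\alpha$ equation (1) is equivalent to
$$z=S(\cdot)(x-y)+\mathcal N(z), \tag{8}$$
where $\mathcal N(z)=S*\big(f_\cdot(y+z)-Az\big)$.

The map $Df_t(v)$ is Hölder in $t$ and Lipschitz in $v$, and $Df_0(y)=A$. Hence $\|Df_\cdot(y+z)-A\|_\alpha\le P(T^\gamma+\|z\|_\alpha)$. By Lemmas 3 and 4, $\mathcal N$ is $C^k$ on $\|z\|_\alpha<1/(4K)$, and
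$$\|D\mathcal N(z)\|\le P(T^\gamma+\|z\|_\alpha),\qquad\|D^j\mathcal N(z)\|\le P\quad(1\le j\le k). \tag{9}$$

*Step 2: case (II).* Put $z=u-y$. The mild equation is (8), now with
$$\mathcal N(z)=(S(\cdot)-I)y+S*F_0(y+z)+\int_0^\cdot S(\cdot-r)G(y+z_r)\,dX_r .$$
For a path in $\mathcal C^\alpha_T$, the local mild formulas and the formula on $[0,T]$ are equivalent, by additivity and continuity of the integrals.

Composition with $F_0$ is $C^k$ in the supremum norm, because paths have compact range. Lemmas 3–5 therefore show that $\mathcal N$ is $C^k$ and satisfies (9).

*Step 3: existence.* By (9), there is $\varrho=1/P$ such that $\|D\mathcal N\|\le1/2$ on the ball of radius $\varrho$ when $T\le1/P$. To apply Lemma 2 we need $\|\mathcal N(0)\|_\alpha\le\varrho/4$.

Up to an error $PT^\gamma$, $\mathcal N(0)$ equals $S*F(y)$ in case (I) and $(S(\cdot)-I)y$ in case (II). These expressions are linear in $F(y)\in E_0$ and $y\in E$ respectively, with operator norms bounded uniformly in $T$. For arguments in the domain of $A$ their norms are $O(T)$. By density they tend to $0$ with $T$. This defines $T_0(y,K)$ and settles condition 1.

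Under condition 2, the given solution yields a fixed point $\bar z=\mathcal N(\bar z)$ with $\|\bar z\|_\alpha\le PT^\alpha$. Then $\|\mathcal N(0)\|_\alpha\le\frac32\|\bar z\|_\alpha\le\varrho/4$ for $T\le1/P$, after increasing $P$.

Lemma 2, followed in case (I) by composition with $\Phi_t$, gives existence and the derivative bounds.

*Step 4: uniqueness.* Suppose two solutions start at $y$ and lie in $\mathcal C^{\alpha'}$ near time $0$. Take an admissible $\alpha<\alpha'$. The inequality
$$[z]_\alpha\le[z]_{\alpha'}^{\alpha/\alpha'}(2\sup|z|)^{1-\alpha/\alpha'}$$
shows that both corresponding paths $z$ lie in the contraction ball for small $T$. So they agree initially. Apply this at the end of the maximal interval of agreement to conclude.

*Step 5: compactness.* Put $J_t=D_xz_t\in L(E)$. It is norm continuous for $t>0$, because $D_xz\in L(E,\mathcal C^\alpha)$.

In case (IIa), Lemma 5 gives $J_t=S(\tau)J_{t-\tau}+O(\tau^\gamma)$ in operator norm. Since $S(\tau)$ is compact, so is $J_t$.

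In case (I), $\dot J_t=A_tJ_t$ with $A_t=Df_t(v_t)$. Therefore
$$A_tJ_t=\lim_{\tau\downarrow0}\tau^{-1}(J_t-J_{t-\tau})\quad\text{in }L(E,E_0).$$
The embedding $E\subset E_0$ is compact, so both $J_t$ and $A_tJ_t$ are compact from $E$ to $E_0$. We may choose $\varrho$ and $T$ in Step 3 so that $\|A_t-A\|_{L(E,E_0)}\le1/(2K)$. Then (3) gives $|x|\le2K(|x|_0+|A_tx|_0)$. Hence $J_t$ is compact on $E$, and so is $D_xu_t=D\Phi_t(v_t)J_t$. ∎

A compact piece of trajectory is covered by finitely many of the balls in Proposition 7. Their existence times under condition 1 are uniform over bounded starting times. Concatenation and uniqueness show that $\varphi$ is a local cocycle, and that $\varphi(t,\omega,\cdot)$ is $C^k$ on its whole domain, which is open. This includes $k=\infty$.

**Proposition 8.** For every finite $j\le k$ there is a Borel function $C_j\ge1$ with the following properties.

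- $\sup_{0\le s\le1}\log C_j(\theta_s\omega)$ is integrable.
- For $t\le1$, the map $\varphi(t,\omega,\cdot)$ is defined on $B(0,1/C_j(\omega))$, and its derivatives of orders $1,\dots,j$ are bounded there by $C_j(\omega)$.

Put $C=C_{\min(2,k)}$. On $B(0,1/C(\omega))$,
$$\|D_x\varphi(1,\omega,x)-L(1,\omega)\|\le C(\omega)|x|+\varpi(|x|), \tag{10}$$
where $\varpi$ is deterministic and nondecreasing, $\varpi(0+)=0$, and $\varpi\equiv0$ if $k\ge2$. In cases (I) and (IIa), $L(1,\omega)$ is compact.

*Proof.* Take $K$ from the definition of tameness, at order $\max(j,\min(2,k))$, and add $\|\mathbf X\|_{[0,1]}$ to it. Divide $[0,1]$ into $n=\lceil P\rceil$ equal steps. Apply Proposition 7, under condition 2, at the points $Y(\theta_{i/n}\omega)$.

Each centred step map fixes $0$. It is defined on the ball of radius $1/P$, with derivatives bounded by $P$. The composition is thus defined on $B(0,P^{-n})$. By induction with the chain rule, its $i$-th derivative is at most $(cP)^{in}$ for $i\le j$. So we can take $C_j=\exp(K^p)$ for some $p$, and the required integrability follows from the moments of $K$. Compactness follows from Proposition 7. For $k\ge2$, the mean value theorem gives (10).

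If $k=1$, we are in case (IIb). Use (8) with $y=0$ and $T=1$. Then $\mathcal N(0)=0$, and for small $z$ Lemmas 3–5 give
$$\|D\mathcal N(z)\|\le c\sup_{|x|\le\|z\|_\alpha}\|DF_0(x)\|+P\|z\|_\alpha .$$
Lemma 2 applies on a ball of radius $c'/P$, where $c'>0$ is deterministic. It gives $\|z(x)\|_\alpha\le c|x|$ and $\|Dz(x)-S(\cdot)\|\le c\|D\mathcal N(z(x))\|$. This proves (10), after enlarging $C_1$. ∎

The maps in Proposition 8 are built from pointwise limits of Euler products and Picard iterates. They are therefore jointly measurable in $(t,\omega,x)$. So is $L(t,\omega)x$, as a limit of difference quotients.

## 6. A dichotomy at all real times

Choose $a<\lambda<b$ with $[a,b]\cap\Sigma=\emptyset$. In the situation of part (d), take $b>0$. Put $\chi(j)=e^{aj}$ for $j\ge0$ and $\chi(j)=e^{bj}$ for $j<0$.

Write $L_n=L(1,\theta_n\omega)$ and $L_{n,m}=L_{n-1}\cdots L_m$ for $n\ge m$. A *dichotomy at $\omega$* is a sequence of projections $(\Pi_n)_{n\in\mathbb Z}$ with the following properties. We have $L_n\Pi_n=\Pi_{n+1}L_n$, and $L_n$ maps $\ker\Pi_n$ bijectively onto $\ker\Pi_{n+1}$. The Green function
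$$\Gamma_{n,m}=\begin{cases}L_{n,m}\Pi_m,&n\ge m,\\-(L_{m,n}|_{\ker\Pi_n})^{-1}(I-\Pi_m),&n<m,\end{cases}$$
satisfies $\|\Gamma_{n,m}\|\le\Lambda_m\chi(n-m)$ for some subexponential sequence $\Lambda_m$.

For any $\nu\in(a,b)$, these properties imply:

- $\operatorname{ran}\Pi_0$ consists of the vectors whose forward orbit is $O(e^{\nu n})$ as $n\to\infty$;
- $\ker\Pi_0$ consists of the vectors having a backward orbit that is $O(e^{\nu n})$ as $n\to-\infty$.

Indeed, along such an orbit $(x_m)$ we have $(I-\Pi_0)x_0=-\Gamma_{0,m}x_m\to0$ in the first case, and $\Pi_0x_0=\Gamma_{0,m}x_m\to0$ in the second. The converse inclusions are immediate. The same holds at every index, so a dichotomy is unique.

**Lemma 9.** There is a flow-invariant set $\Omega_*$ of full measure on which all $C_j$ are tempered and a dichotomy exists. Moreover,
$$\|\Gamma_{n,m}(\omega)\|\le\Lambda(\theta_m\omega)\chi(n-m)$$
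for a tempered function $\Lambda\ge1$. In case (IIb), $\Lambda$ is constant.

*Proof.* Proposition 8 and Birkhoff's theorem show that all $C_j$ are tempered on an invariant set of full measure. In case (IIb), take the spectral projection of $A$ for $\{\operatorname{Re}z<\lambda\}$. The estimate is then the standard one for analytic semigroups [11, §2.3]. Now consider the other cases.

*Integer times.* Choose $a'<a$ and $b'>b$ with $[a',b']\cap\Sigma=\emptyset$. We use the semi-invertible multiplicative ergodic theorem [15], [16, Theorem 1.21] in the following form.

> Consider a strongly measurable cocycle of compact operators on a separable Banach space, over an invertible ergodic base, with $\log^+\|L_0\|\in L^1$. Its finite Lyapunov exponents form a finite set or a sequence decreasing to $-\infty$. Suppose $[a',b']$ contains none of them. Then, almost surely, there are measurable equivariant projections of finite corank, whose norms are subexponential along orbits. The cocycle is bijective between their kernels. Vectors in the range have forward orbits $O(e^{a'n})$. Vectors in the kernel have backward orbits, within the kernels, that are $O(e^{b'n})$ as $n\to-\infty$.

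If there are no finite exponents, the projection is the identity. Proposition 8 verifies the hypotheses. By uniform boundedness, the functions
$$1\vee\sup_{n\ge0}e^{-a'n}\big\|L_{n,0}|_{\operatorname{ran}\Pi_0}\big\|,\qquad 1\vee\sup_{n\ge0}e^{b'n}\big\|(L_{0,-n}|_{\ker\Pi_{-n}})^{-1}\big\|$$
are finite. Each satisfies $q(\omega)\le c\,C(\omega)q(\theta_1\omega)$, so $(\log q-\log q\circ\theta_1)^+$ is integrable. By Mañé's lemma [17], this implies $\log q(\theta_n\omega)=o(|n|)$ almost surely.

Thus a dichotomy with the stronger rates $a',b'$ exists on a $\theta_1$-invariant Borel set $\Omega_0$ of full measure. We may assume that all $C_j$ are tempered along the orbits of its points.

*Real times.* For $\omega\in\Omega_0$ and $s\in[0,1]$, put
$$\mathcal A_n=L(s,\theta_n\omega),\qquad \mathcal B_n=L(1-s,\theta_{n+s}\omega).$$
Then $L_n=\mathcal B_n\mathcal A_n$, while the time-one maps at $\theta_s\omega$ are $L'_n=\mathcal A_{n+1}\mathcal B_n$. With $Q_n=I-\Pi_n$, define
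$$Q'_n=\mathcal A_n(L_n|_{\ker\Pi_n})^{-1}Q_{n+1}\mathcal B_n .$$
Direct multiplication gives
$$(Q_n')^2=Q_n',\qquad Q_n'\mathcal A_n=\mathcal A_nQ_n,\qquad L_n'Q_n'=\mathcal A_{n+1}Q_{n+1}\mathcal B_n=Q'_{n+1}L_n' .$$
The range of $Q_n'$ is $\mathcal A_n(\ker\Pi_n)$, and $L_n'$ maps it bijectively onto the next range. The Green function of the projections $I-Q_n'$ is
$$\Gamma'_{n,m}=\mathbf 1_{n=m}I+\mathcal A_n\Gamma_{n,m+1}\mathcal B_m . \tag{11}$$

The norms of $\mathcal A_n$ and $\mathcal B_n$ are subexponential, uniformly in $s$. For each $\delta>0$, so is $\sup_n\|\mathcal A_n\|e^{-\delta|n-m|}$ as a function of $m$. Hence (11) gives a dichotomy at $\theta_s\omega$ with rates $a,b$, and with subexponential constants independent of $s$.

Put $\Omega_*=\bigcup_{s\in[0,1]}\theta_s\Omega_0$. By uniqueness, the dichotomy is well defined on $\Omega_*$, and $\Gamma_{n,m}(\omega)=\Gamma_{n-m,0}(\theta_m\omega)$. Take
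$$\Lambda(\omega)=1\vee\sup_n\|\Gamma_{n,0}(\omega)\|/\chi(n).$$
The uniformity in $s$ shows that $\Lambda$ is tempered. Formula (11) shows that $\Lambda(\theta_s\omega)$ is jointly measurable on $\mathbb R\times\Omega_0$. ∎

Set $\Pi(\omega)=\Pi_0$. Since $a<\lambda$ and $C$ is tempered, its range is $E^s(\omega)$.

## 7. Proof of Theorem 1

**Radii.** We use the weights $\nu=\lambda-\varepsilon$ and $\nu=\lambda$, and also $\nu=0$ for part (d). Choose $0<\varepsilon<|\lambda|/4$ so small that these weights lie in $[a+\varepsilon,b-\varepsilon]$. Then $\chi(j)\le e^{\nu j-\varepsilon|j|}$.

Define
$$R(\omega)=\sup_{t\in\mathbb R}e^{-\varepsilon|t|}\max(C,\Lambda)(\theta_t\omega).$$
This function is tempered and satisfies $R(\theta_t\omega)\le e^{\varepsilon|t|}R(\omega)$. It is measurable by the measurable projection theorem. For a constant $c_0\in(0,1)$ chosen below, set
$$r=c_0R^{-2},\qquad\rho=\tfrac14c_0R^{-4},\qquad M=2e^{|\lambda|}R^3 .$$
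Fix $\omega\in\Omega_*$. Write $R_m,r_m,\Lambda_m$ for the values at $\theta_m\omega$, and $R,r,\rho$ for those at $\omega$.

**The contraction.** Put $\psi_m(x)=\varphi(1,\theta_m\omega,x)-L_mx$. Then $\psi_m(0)=0$ and $D\psi_m(0)=0$. By (10), its Lipschitz constant $\ell_m$ on $B(0,r_m)$ satisfies
$$\Lambda_{m+1}\ell_m\le e^\varepsilon c_0+\Lambda_{m+1}\varpi(c_0).$$
The last term occurs only in case (IIb), where $\Lambda$ is constant.

For sequences $z=(z_n)_{n\ge0}$, put $\|z\|_{(\nu)}=\sup_ne^{-\nu n}|z_n|$. Let $\mathcal U=\{z:|z_m|<r_m\text{ for all }m\}$. For $z\in\mathcal U$ of finite norm, define
$$\mathcal N(z)=\sum_{m\ge0}\mathcal N_m(z),\qquad\mathcal N_m(z)_n=\Gamma_{n,m+1}\psi_m(z_m).$$
For each of our weights,
$$\|\mathcal N(z)-\mathcal N(z')\|_{(\nu)}\le e^{-\nu}\sum_{j\in\mathbb Z}e^{-\varepsilon|j|}\ \sup_m(\Lambda_{m+1}\ell_m)\ \|z-z'\|_{(\nu)} . \tag{12}$$
Choose the deterministic constant $c_0$ so that the factor in (12) is at most $1/2$.

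A sequence $z\in\mathcal U$ with $\|z\|_{(\nu)}<\infty$ is an orbit of the time-one maps with $\Pi z_0=\xi$ if and only if
$$z=\Gamma_{\cdot,0}\xi+\mathcal N(z). \tag{13}$$
To see this, use $\Gamma_{n+1,m}-L_n\Gamma_{n,m}=\mathbf 1_{m=n+1}I$. It shows that the right side $z'$ of (13) satisfies $z'_{n+1}=L_nz'_n+\psi_n(z_n)$ and $\Pi z_0'=\xi$. This proves one direction. Conversely, if $z$ is an orbit, then $z-z'$ is a linear orbit that is $O(e^{\nu n})$ and starts in $\ker\Pi$. It therefore vanishes.

For $\nu\in\{\lambda-\varepsilon,\lambda\}$, the ball $\|z\|_{(\nu)}<r$ lies in $\mathcal U$, since $r_m\ge e^{-2\varepsilon m}r$. Also $\|\Gamma_{\cdot,0}\xi\|_{(\nu)}\le R|\xi|$. So for $\xi\in E^s(\omega)$ with $|\xi|<r/(4R)$, equation (13) has a unique solution in each of the two balls. One ball contains the other, so these are the same solution $z(\xi)$. It satisfies
$$z(0)=0,\qquad\|z(\xi)-z(\xi')\|_{(\lambda-\varepsilon)}\le2R|\xi-\xi'| . \tag{14}$$

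**Smoothness.** Work on the ball $\|z\|_{(\lambda)}<r$, where $|z_m|\le e^{\lambda m}$. Each $\mathcal N_m$ is $C^k$. As in (12), the tail $\sum_{m\ge m_0}\mathcal N_m$ has Lipschitz constant at most a fixed multiple of
$$\sup_{m\ge m_0}\Lambda_{m+1}\big(R_me^{\lambda m}+\varpi(e^{\lambda m})\big),$$
which tends to $0$ as $m_0\to\infty$. So the series converges in $C^1$.

Let $j$ be finite with $2\le j\le k$. For large $m$ we have $e^{\lambda m}<1/C_j(\theta_m\omega)$, and then
$$\|D^j\mathcal N_m\|\le e^{-\lambda}\Lambda_{m+1}C_j(\theta_m\omega)\,e^{(j-1)\lambda m}.$$
This is summable because $\lambda<0$. Hence $\mathcal N$ is $C^k$ on a ball that does not depend on $j$. By Lemma 2, $z(\xi)$ is $C^k$, also when $k=\infty$.

Put $h_\omega(\xi)=z_0(\xi)-\xi\in\ker\Pi(\omega)$. It is Lipschitz by (14). It is measurable in $\omega$ as a limit of Picard iterates. Since $\mathcal N(0)=0$ and $D\mathcal N(0)=0$, we have $h_\omega(0)=0$ and $Dh_\omega(0)=0$.

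**Part (a).** For $s\in[0,1]$, the map $\varphi(s,\theta_n\omega,\cdot)$ is Lipschitz on $B(0,r_n)$ with constant $R_n\le e^{\varepsilon n}R$. Together with (14), this gives, for all $t\ge0$,
$$|\varphi(t,\omega,z_0(\xi))-\varphi(t,\omega,z_0(\xi'))|\le2e^{|\lambda|}R^2e^{\lambda t}|\xi-\xi'| . \tag{15}$$
So $\xi\mapsto\sup_te^{-\lambda t}|\varphi(t,\omega,z_0(\xi))|$ is $M$-Lipschitz on $\{|\xi|<r/(4R)\}$ and vanishes at $0$. Let $U(\omega)$ be the set where it is less than $\rho$. This set is open and contains the ball of radius $\rho/M$. The graph of $h_\omega$ over it lies in $W(\omega)$.

Conversely, let $x\in W(\omega)$. Its time-one orbit satisfies $\|z\|_{(\lambda)}<\rho<r$, and $|\Pi x|<R\rho=r/(4R)$. By (13), this orbit is $z(\Pi x)$. So $x$ lies on the graph over $U(\omega)$.

**Part (b).** The Lipschitz estimate follows from (15) and $\|\Pi\|\le R$. For $x\in W(\omega)$ and $t\ge0$,
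$$\sup_{s\ge0}e^{-\lambda s}|\varphi(t+s,\omega,x)|<e^{\lambda t}\rho(\omega)\le e^{-4\varepsilon t}\rho(\omega)\le\rho(\theta_t\omega).$$
By the cocycle property, $\varphi(t,\omega,x)\in W(\theta_t\omega)$.

**Part (c).** If the solution is $O(e^{\lambda t})$, then so is the supremum in the last display. It is therefore eventually less than $\rho(\theta_t\omega)$. The converse follows from the definition of $W$.

**Part (d).** The time-one orbit of $x$ is bounded and lies in $\mathcal U$, so it solves (13) with $\xi=\Pi x$. We have $|\xi|<r/(4R)$. By (12) with $\nu=0$, the orbit equals $z(\xi)$. Now apply (15) with $\xi'=0$. ∎

## 8. Trace-class fractional noise

Let $X=\sum_j\sqrt{q_j}\,\beta^je_j$, where $\sum_jq_j<\infty$ and the $\beta^j$ are independent two-sided fBms of index $H$. We work on canonical path space, with $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Covariances of distant increments tend to $0$, so this Gaussian flow is mixing and $\theta_1$ is ergodic.

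**Proposition 10.** Let $0<\gamma<H<1$ with $1/\gamma\notin\mathbb N$. On an invariant Borel set of full measure, $X$ is the first level of a stationary noise. If $\gamma>1/4$, the canonical lift has this property.

Stationary lifts at small $H$ have been studied elsewhere; see for instance [20]. We give a short construction in the norms needed here, by averaging the Lyons–Victoir extension [19].

*Proof.* *The canonical lift.* Let $\gamma>1/4$. Finite-dimensional fBm has the Coutin–Qian lift $\mathbf B$. Its Hölder norms have all moments, and it is the locally uniform limit in probability of the lifts of mollified paths [18, Chapter 15].

For $w=j_1\dots j_l$, put $q_w=q_{j_1}\cdots q_{j_l}$ and $\mathbf X^w=\sqrt{q_w}\,\mathbf B^w$. Let $Z_w$ be the $l\gamma$-Hölder seminorm of $\mathbf B^w$ on $[0,2]$. The $Z_w$ have only finitely many distinct laws. Minkowski's inequality gives
$$\Big\|\sum_{|w|=l}q_wZ_w^2\Big\|_{L^p}\le c_p\Big(\sum_jq_j\Big)^l,$$
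which proves the moment condition. For $l=1$ this argument applies to every $H$.

Choose a subsequence of mollifications along which every coordinate of the lift converges locally uniformly, almost surely. Mollification commutes with shifts of increments. So the set where the limit exists and has locally finite norm is invariant. On this set the stationarity identity holds identically.

*Arbitrary $H$.* Work on the invariant set of locally $\gamma$-Hölder paths. Suppose that levels below $l$ have been constructed, where $2\le l\le N$. Note that $l\gamma<1$.

We use the tensor algebra truncated at level $l$, with Hilbert tensor norms. Let $\mathcal L$ be the closed subspace of level $l$ that annihilates all shuffles of two nonempty words. Put
$$\tilde{\mathbf X}_{s,t}=\exp_l(\log_{l-1}\mathbf X_{s,t}),$$
where the subscripts indicate truncation. This element agrees with $\mathbf X$ below level $l$. It satisfies the shuffle relations by the finite-dimensional correspondence between Lie elements and group-like elements, since each relation involves finitely many letters.

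Let $I$ be a dyadic interval of length at most $1$, with halves $I'$ and $I''$. Let $\kappa$ be the norm of the lower levels on the unit interval containing $I$. Then
$$d_I=\tilde{\mathbf X}_{I'}\tilde{\mathbf X}_{I''}-\tilde{\mathbf X}_I$$
lies in $\mathcal L$, because both terms satisfy the shuffle relations and they agree below level $l$. Also $|d_I|\le c\kappa^l|I|^{l\gamma}$.

Set $\zeta_I=0$ on unit intervals, and recursively put $\zeta_{I'}=\zeta_{I''}=(\zeta_I-d_I)/2$. Since $2^{l\gamma-1}<1$, induction gives $|\zeta_I|\le c\kappa^l|I|^{l\gamma}$. The elements $g_I=\tilde{\mathbf X}_I+\zeta_I$ satisfy the shuffle relations and $g_{I'}g_{I''}=g_I$. Their products therefore define an extension satisfying Chen's relation at dyadic times.

An interval of length at most $1$ with dyadic endpoints is a union of dyadic intervals, at most two of each length. If level $j$ of $g_i$ has norm at most $a_i^j$ for all $j$, then level $j$ of $\prod_ig_i$ has norm at most $(\sum_ia_i)^j$. These two facts give the $\gamma$-Hölder bound, and the extension passes to real times by continuity. On a bounded interval $[s,t]$, its norm is at most a constant times the norm of the lower levels on $[s-1,t+1]$.

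Repeat the construction with the dyadic grid translated by $v\in\mathbb R$, and call the result $\mathbf X^{[v]}$. It is Borel in $(v,\omega)$ and $1$-periodic in $v$, and
$$\mathbf X^{[v]}_{s+r,t+r}(\omega)=\mathbf X^{[v-r]}_{s,t}(\theta_r\omega).$$
With the lower levels fixed, the Chen and shuffle relations are affine in level $l$. Hence $\int_0^1\mathbf X^{[v]}\,dv$ is again an extension with the same bound, and it commutes with all shifts.

After $N-1$ steps, $\|\mathbf X\|_{[0,2]}$ is at most a constant times the $\gamma$-Hölder seminorm of $X$ on $[-N,N+2]$. That seminorm has all moments. ∎

Theorem 1 therefore applies to trace-class fBm of every Hurst index.
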